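\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{defin}{Definition}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\s}{\mathbf s}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{\textbf{Hubs First or Clique First:\\ Optimal Paths in Sequential Network Design}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner adds one link per period to $n$ nodes and maximizes a discounted sum of weighted walk counts. Sun, Zhao and Zhou proved that every network on an optimal path is a nested split graph. We identify which ones are built. Under geometric discounting, for a wide range of parameters, every optimal path is one of $n-2$ explicit paths: it first links some hubs to everyone and then grows a clique. For Katz--Bonacich objectives bounded away from the critical parameter, a fixed discount factor below one and large $n$, the unique optimal path forms quasi-stars in all but at most one period, whatever the horizon. If the discount function is nondecreasing and the network is built to completion, the greedy quasi-complete path is uniquely optimal. We also show that, without restrictions beyond those of Sun, Zhao and Zhou, no nested split graph can be ruled out.
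\end{abstract}

\section{Introduction}

A network that is built one link at a time yields benefits while it is still unfinished. Its designer must therefore choose an order of construction. This choice cannot be made period by period, because the best network with few links need not be contained in the best network with many. When spillovers are weak, the best sparse networks consist of a few hubs, whereas the best dense networks consist of a large clique and some isolated nodes. A planner who has completed even one hub has no isolated nodes left.

Sun, Zhao and Zhou (2024), henceforth SZZ, formulated this problem. Their main theorem says that an optimal path forms a nested split graph (NSG) in every period that has positive weight. There are $2^{n-1}$ NSGs on $n$ nodes, so this leaves the path largely undetermined. SZZ identify the whole path in one case: a sufficiently myopic planner forms quasi-complete (QC) graphs.

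In this paper we determine the path for planners who are not myopic. The central notion is that of a \emph{hub--clique path}, which links $h$ nodes to everyone, one node after another, and then grows a QC graph on the other nodes. There are $n-2$ such paths. The two extreme ones form a QC graph in every period and a quasi-star (QS) in every period.

We have three main results. Let $\phi<1/(n-1)$ measure the strength of spillovers and let $\delta$ be the discount factor. First, every optimal path is a hub--clique path (Theorem \ref{thm:main}). This holds for every horizon if $\delta\le 1-C\phi$, where $C$ does not depend on $n$. If the network is built to completion, it holds for all $\delta>0$ outside an interval of length $O(n^{-2})$, and for all $\delta>0$ when $\phi n$ is below a constant. Second, a planner with a nondecreasing discount function who completes the network follows the QC path (Theorem \ref{thm:patient}). Third, a planner with $\delta(1-\delta)\ge C\phi$ follows the QS path, except in at most one period (Theorem \ref{thm:impatient}). So in a large network, ordinary discounting selects the opposite extreme from myopia.

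These conclusions use more structure on preferences than SZZ assume. Some additional structure is necessary: under their assumption alone, every NSG can lie on an optimal path (Proposition \ref{pro:limits}).

The proofs rest on two tools. The first is an exchange argument, which moves the links of the most connected node to the front of the schedule. The second is an exact inequality, valid for every number of links, which bounds the advantage of an NSG over the QC graph in walks of any length by its advantage in walks of length two.

\subsection*{Literature Review}

The paper is related to two strands of work. The first derives nestedness in economic models. In the game of Ballester, Calv\'o-Armengol and Zenou (2006), Belhaj, Bervoets and Dero\"ian (2016) show that efficient networks are NSGs, and Li (2023) treats weighted and directed networks. K\"onig, Tessone and Zenou (2014) obtain NSGs from a decentralized process. The closest paper is SZZ, whose model we use and whose reduction to NSGs is our first step.

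The second strand maximizes walk counts for a fixed number of links. For length two, the QS or the QC graph is optimal (Ahlswede and Katona 1978). Yang and Zeng (2026) prove the asymptotic version for every even length at fixed density. The QC graph is optimal for length three (Bollob\'as, Erd\H{o}s and Sarkar 1999) and for the spectral radius (Rowlinson 1988), and Stevanovi\'c (2026) solves the spectral problem for connected graphs. These results are static. Since the maximizers for even lengths are not nested as the number of links grows, they do not determine an optimal path.

Section 2 sets out the model and Section 3 states the results. Section 4 shows that restrictions on preferences are needed, and Section 5 lists the cases that remain open. The proofs are in the Appendix.

\section{The Model}

We identify a simple graph on the nodes $1,\dots,n$, where $n\ge3$, with its adjacency matrix $G=(g_{ij})$. Node $i$ has neighborhood $N_i$ and degree $d_i$. The number of walks of length $k$ is $W^k(G)=\one'G^k\one$. Let $\bar T=\binom n2$. A \emph{path} with horizon $T\le\bar T$ is a sequence $\s=(G(1),\dots,G(T))$ obtained from the empty network by adding one link per period.

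\subsection{The Optimization Problem}

Given a discount function $D$ with $D(t)>0$ for $t\le T$, the planner solves
\[
\max_{\s}\ \sum_{t=1}^T D(t)\,u(G(t)).
\]
We regard two paths as the same if their networks are isomorphic in every period.

\begin{ass}\label{ass:walk}
$u(G)=\sum_{k\ge0}\rho_kW^k(G)$, where all $\rho_k\ge0$, $\rho_2,\rho_3>0$, and $\sum_k\rho_k(n-1)^k<\infty$.
\end{ass}

Some results also require a bound on how fast the weights decay.

\begin{ass}\label{ass:decay}
There are $\phi>0$, $\Lambda\ge1$ and $\theta<1$ such that $\phi(n-1)\le\theta$ and $\rho_{k+l}\le\Lambda\phi^l\rho_k$ for all $k\ge2$ and $l\ge0$.
\end{ass}

All constants below, including those in $O(\cdot)$, depend only on $\Lambda$ and $\theta$.

\subsection{Examples and Applications}

Both assumptions hold for the leading examples of SZZ.

\begin{enumerate}
\item Aggregate Katz--Bonacich centrality, $b(1,\phi,G)=\one'(I-\phi G)^{-1}\one$ with $\phi(n-1)\le\theta$, has $\rho_k=\phi^k$ and $\Lambda=1$. It is total equilibrium effort in the linear-quadratic game.

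\item Let $b(\alpha,\phi_0,G)=\one'(I-\phi_0G)^{-\alpha}\one$, where $\alpha$ is a positive integer and $\phi_0(n-1)\le\theta^2$. For $\alpha=2$ this is twice equilibrium welfare. Here $\rho_{k+l}\le\rho_k\rho_l\le(l+1)^{\alpha-1}\phi_0^l\rho_k$, so we may take $\phi=\phi_0/\theta$ and $\Lambda=\max_l(l+1)^{\alpha-1}\theta^l$.

\item Total communicability $\one'e^{\beta G}\one$, with $\beta(n-1)\le\beta_0$, has $\rho_{k+l}\le\rho_k\beta^l/l!$. We may take $\phi=\beta/(2\beta_0)$, $\theta=1/2$ and $\Lambda=e^{2\beta_0}$.
\end{enumerate}

\subsection{Notations}

We write links as $(i,j)$ with $i<j$. A network is \emph{ordered} if, together with $(i,j)$, it contains every link $(i',j')$ with $i'\le i$ and $j'\le j$. The NSGs are the networks isomorphic to an ordered one. A path is ordered if all its networks are.

The \emph{lex} order sorts links by $i$ and then by $j$. The \emph{colex} order sorts them by $j$ and then by $i$. The first $t$ links form the quasi-star $\QS(t)$ in the lex order and the quasi-complete graph $\QC(t)$ in the colex order.

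\begin{defin}
For $0\le h\le n-3$, the hub--clique path $\s_h$ adds the links that meet $\{1,\dots,h\}$ in lex order, then the other links in colex order, and stops in period $T$.
\end{defin}

Thus $\s_0$ is the QC path and $\s_{n-3}$ is the QS path.

\section{Main Results}

\subsection{The Optimal Formation Process}

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:walk} and \ref{ass:decay} hold, and let $D(t)=\delta^t$ with $\delta>0$. There is a constant $C=C(\Lambda,\theta)$ such that every optimal path is a hub--clique path in each of the following cases:
\begin{enumerate}
\item[(i)] $\delta\le1-C\phi$, and $T$ is arbitrary;
\item[(ii)] $T=\bar T$ and $\delta\notin(1-C\phi^2,1)$;
\item[(iii)] $T=\bar T$, $\phi n\le1/C$, and $\delta$ is arbitrary.
\end{enumerate}
\end{thm}

In these cases the planner's problem reduces to the choice of one integer, the number of hubs. For $\delta<1$, the case $T=\bar T$ is also the infinite-horizon problem, because the network no longer changes once it is complete.

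The proof begins with a labelled version of the theorem of SZZ. It uses their neighbor reallocation, an operation that goes back to Kelmans (1981).

\begin{lem}\label{lem:order}
For every path there is an ordered path with at least as many walks of each length in each period. In each period, the two networks are isomorphic or the ordered one has strictly more walks of length two. Hence, under Assumption \ref{ass:walk}, every optimal path is the same as an ordered one.
\end{lem}

The next step solves the problem for walks of length two. Although the static maximizers are not nested, the direction of time preference is enough to choose between them.

\begin{lem}\label{lem:two}
Let $u=W^2$. If $D$ is nonincreasing, the QS path is optimal for every $T$. If $D$ is nondecreasing and $T=\bar T$, the QC path is optimal.
\end{lem}

The reason is that bringing a link of node 1 forward may lose in some periods, but its accumulated gain is never negative. To prove Theorem \ref{thm:main}, we weigh this gain against the effect of longer walks. We find that an optimal path either starts by completing a hub or is the QC path. After a hub is completed, the same argument applies to the other nodes.

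\subsection{Patient and Impatient Planners}

In two cases the optimal path is unique and explicit. The first does not need Assumption \ref{ass:decay}.

\begin{thm}\label{thm:patient}
Let Assumption \ref{ass:walk} hold, let $T=\bar T$, and let $D$ be nondecreasing. Then the QC path is the unique optimal path.
\end{thm}

\begin{thm}\label{thm:impatient}
Let Assumptions \ref{ass:walk} and \ref{ass:decay} hold. There is a constant $C=C(\Lambda,\theta)$ with the following property. Suppose that $0<\delta_1\le D(t+1)/D(t)\le\delta_2$ for all $t<T$, where $\delta_1(1-\delta_2)\ge C\phi$. Then the unique optimal path is $\s_h$, where $h\ge0$ is the least integer such that
\[
n-h\le4\qquad\text{or}\qquad T-\bar T+\binom{n-h}2\le3 .
\]
In particular, $G(t)\cong\QS(t)$ in all periods but at most one, which is $T$ or $\bar T-3$.
\end{thm}

For $D(t)=\delta^t$ with $0<\delta<1$, Theorem \ref{thm:impatient} covers every horizon and every $\phi\le\theta/(n-1)$ as soon as $n-1\ge C/(\delta(1-\delta))$.

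Theorem \ref{thm:patient} follows from Lemma \ref{lem:two} and the next inequality. For $t=\binom p2+r\ge1$ with $0\le r<p$, put
\[
a(t)=(p-1)^2+\frac{r^2}{p-1}.
\]
This function is increasing, and $a(\bar T)=(n-1)^2$.

\begin{lem}\label{lem:walks}
Let $G\ne\QC(t)$ be an ordered network with $t$ links, and put $\Delta_k=W^k(\QC(t))-W^k(G)$. Then $\Delta_3>0$, and for all $l\ge1$,
\[
\Delta_{2l+1}\ge0\qquad\text{and}\qquad\Delta_{2l+2}\ge a(t)^l\Delta_2 .
\]
\end{lem}

Here $\Delta_2$ may have either sign. By Lemmas \ref{lem:order} and \ref{lem:walks}, $\QC(t)$ has the most walks of every odd length among all networks with $t$ links. Length three is the theorem of Bollob\'as, Erd\H{o}s and Sarkar (1999), and the limit of long walks gives the bound of Rowlinson (1988).

\subsection{Comparative Statics}

Between Theorems \ref{thm:patient} and \ref{thm:impatient}, the number of hubs takes intermediate values.

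\begin{corr}\label{cor:hubs}
Fix $\theta<1$. Let $u=b(1,\phi,\cdot)$ with $\phi(n-1)\le\theta$, let $T=\bar T$, and let $D(t)=\delta^t$ with $\delta<1$. Along any sequence of parameters with $\phi/(1-\delta)\to\infty$ and $\phi^2/(1-\delta)\to0$, every optimal path is eventually a path $\s_h$ with
\[
n-h=(1+o(1))\min\Big\{n,\ \frac{12\phi}{1-\delta}\Big\}.
\]
\end{corr}

The planner thus builds hubs until about $12\phi/(1-\delta)$ nodes remain, and then grows a clique. In particular, the requirement in Theorem \ref{thm:impatient} that $1-\delta_2$ be at least of order $\phi$ cannot be relaxed.

\section{General Preferences}

SZZ require only that $u$ be invariant under isomorphism and that, between networks with equally many links, it favor one with a larger spectral radius and more walks of every length $k\ge2$. Both utilities below meet this requirement.

\begin{pro}\label{pro:limits}
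Let $T=\bar T$.
\begin{enumerate}
\item[(i)] If $u=W^2$ and $D\equiv1$, then every NSG on $n$ nodes with at least one link lies on an optimal path.
\item[(ii)] For every $n\ge6$ and $\delta\in(0,1)$, there is a utility satisfying Assumption \ref{ass:walk} for which no hub--clique path is optimal when $D(t)=\delta^t$.
\end{enumerate}
\end{pro}

By part (i), the theorem of SZZ is exact at their level of generality: a network can occur on an optimal path if and only if it is an NSG. By part (ii), Theorem \ref{thm:main} fails without a quantitative condition on the weights.

\section{Conclusion and Discussion}

For the standard walk-based objectives, we have reduced the candidates for an optimal path from all chains of NSGs to $n-2$ explicit paths, and we have identified the optimum for patient and for impatient planners.

Two regions of the geometric model are not settled here. The first is $T<\bar T$ with $\delta>1-C\phi$, which contains static design as the limit $\delta\to\infty$. The second is $T=\bar T$ with $\phi n>1/C$ and $1-C\phi^2<\delta<1$. We have also made no attempt to optimize $C$.

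\section{Appendix A: Proofs}

For a formal power series $f$ in $z$, let $f^{(k)}$ be the coefficient of $z^k$. We write $f\succeq f'$ if $f^{(k)}\ge f'^{(k)}$ for all $k$. The \emph{walk vector} of $G$ is $y=(I-zG)^{-1}\one$. Thus $y_v^{(k)}$ counts the walks of length $k$ from $v$, and $y_v=1+z\,y(N_v)$, where $y(L)=\sum_{l\in L}y_l$. If $x$ is the walk vector of $\hat G$, the resolvent identity gives
\begin{equation}\label{eq:res}
\sum_k\big(W^k(\hat G)-W^k(G)\big)z^k=z\,x'(\hat G-G)\,y .
\end{equation}
This is the analogue for walks of Rowlinson's (1988) comparison by means of two Perron vectors.

If $v$ is not isolated, every walk from $v$ can be extended. So $(1-z)y_v\succeq0$, and hence $y_v/(1+z)=(1-z)y_v/(1-z^2)\succeq0$. Now let $G$ be ordered, $i<j$, and $L=N_i\setminus(N_j\cup\{j\})$. Then $(1+g_{ij}z)(y_i-y_j)=z\,y(L)$. Therefore
\begin{equation}\label{eq:mono}
0\preceq y_i-y_j\preceq z\,y(L),
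\end{equation}
and the last two series agree in degrees 0 and 1.

\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:order}.}
For $i<j$, obtain $\hat G$ from $G$ by replacing $(g_{il},g_{jl})$ with their maximum and minimum, in this order, for every $l\ne i,j$. Let $L=N_j\setminus(N_i\cup\{i\})$ and $L'=N_i\setminus(N_j\cup\{j\})$ in $G$. Then
\[
(1+g_{ij}z)(y_i-y_j)=z\big(y(L')-y(L)\big),\qquad (1+g_{ij}z)(x_i-x_j)=z\big(x(L')+x(L)\big).
\]
So the right side of \eqref{eq:res} equals
\[
z\big[x(L)(y_i-y_j)+y(L)(x_i-x_j)\big]=\frac{z^2\big[x(L)y(L')+y(L)x(L')\big]}{1+g_{ij}z}\succeq0 .
\]
Its coefficient of $z^2$ is $2|L||L'|$, and $\hat G\cong G$ if this is zero. The operation preserves inclusion and the number of links, so applying it in all periods at once turns a path into a path. Each change lowers the sum of the labels of the endpoints of links. After finitely many operations the path is ordered. \hfill$\Box$

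\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:two}.}
We work on $m$ nodes, since the construction is reused below. Put $M_q=\binom q2$. For a graph $H$ with $q$ nodes and $k$ links, let
\[
\Pi(H)=\sum_v d_v(q-1-d_v)=2k(q-1)-W^2(H)\ge0 .
\]
When an ordered path adds $(i,j)$, the degrees of $i$ and $j$ become $j-1$ and $i$. So $W^2$ rises by $2(i+j-2)$.

Take an ordered path, extend it to an ordered path that ends at the complete network, and set $D=0$ after the horizon. Let $f_1,f_2,\dots$ be the links that avoid node 1, in the order of construction. For $2\le q\le m-2$, let $K_q$ be the number of them that precede $(1,q+2)$. These $K_q$ links lie within $\{2,\dots,q+1\}$. Hence $K_q\le M_q$, and $K_q$ is nondecreasing in $q$. For $k\le K_q$, let $H_{q,k}$ be the graph on these $q$ nodes with links $f_1,\dots,f_k$.

The \emph{forward exchange} moves $(1,q+2)$ to position $q+1$, for $q=2,\dots,m-2$ in turn. Step $q$ affects only the periods $q+k$ with $1\le k\le K_q$. In period $q+k$ it replaces $f_k$ by $(1,q+2)$, and the network stays ordered. By the formula for increments of $W^2$,
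\begin{equation}\label{eq:exch}
\text{step $q$ changes $W^2$ in period $q+k$ by }\ \Pi(H_{q,k})-\Pi(H_{q,k-1}).
\end{equation}
The partial sums of these changes are nonnegative. By summation by parts, no step lowers the objective if $D$ is nonincreasing. Once node 1 is linked to everyone, $W^2$ equals $W^2$ of the network on the other nodes plus a function of the period. Induction on $m$ proves the first statement.

The \emph{mirror} of a complete ordered path lists its links in reverse and relabels $v$ as $m+1-v$. It is ordered, and its networks are the relabelled complements of the original ones, in reverse order. Taking complements changes $W^2$ by a function of the number of links, and the mirror of the lex order is the colex order. So the second statement follows from the first. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:walks}.}
Write $Q=\QC(t)$ and $a=a(t)$. Since $G\ne Q$, we have $p\ge3$. Let $x$ and $y$ be the walk vectors of $Q$ and $G$. Degrees and neighborhoods refer to $G$.

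\smallskip
\emph{Walks in $Q$.} The vector $x$ takes a value $x_A$ on the nodes $1,\dots,r$, a value $x_B$ on $r+1,\dots,p$, a value $x_C$ on $p+1$, and the value $1$ elsewhere. If $r=0$, terms with $x_A$ are absent. Put $\sigma=p-1-r$ and $e=x_A-x_B$. The equations for $x$ give
\[
x_C=1+rzx_A=(1-\sigma z)x_B,\qquad (1+z)e=zx_C,\qquad x_B^{(k+1)}=(p-1)x_B^{(k)}+re^{(k)} .
\]
By \eqref{eq:mono}, $z\preceq e\preceq zx_B$. Also
\begin{equation}\label{eq:CB}
(p-1)x_C\succeq rx_B,
\end{equation}
because $x_B^{(k)}\le(p-1)x_A^{(k-1)}$ for $k\ge1$. Hence
\[
x_B^{(k+2)}-(p-1)^2x_B^{(k)}\ \ge\ r\big(e^{(k)}+e^{(k+1)}\big)=rx_C^{(k)}\ \ge\ \frac{r^2}{p-1}x_B^{(k)},
\]
that is,
\begin{equation}\label{eq:xB}
(1-az^2)x_B\succeq1+(p-1)z .
\end{equation}

\emph{Walks in $G$.} Let $\nu=d_1$, so that exactly $\nu+1$ nodes are not isolated. As in Hong (1988), $G^2\one\le(2t-\nu)\one$. Indeed, a node $v$ that is not isolated and the nodes not adjacent to it have total degree at least $d_v+(\nu-d_v)$. Equality holds at node 1. Put
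\[
\gamma=2t-\nu-a=2r-\frac{r^2}{p-1}-(\nu-p+1)\ \le\ 2p-2-\nu .
\]
Multiplying the inequality for $G^2\one$ by powers of $G$, we obtain for every $v$
\begin{equation}\label{eq:y}
(1-az^2)y_v\preceq1+d_vz+\gamma z^2y_v .
\end{equation}

\emph{The case $r\ge2$ and $\gamma\le0$.} By \eqref{eq:y}, $W^{k+2}(G)\le aW^k(G)$. Since $\Delta_1=0$, it suffices to show that $W^{k+2}(Q)\ge aW^k(Q)$ for $k\ge1$, strictly for $k=1$.

From $e\preceq zx_B$ and $x_B^{(k+1)}\ge(p-1)x_B^{(k)}$ we get $(p-1)x_A\preceq px_B$. It follows that $(p-1)^2x_C^{(k)}\le rp\,x_B^{(k)}$ for $k\ge1$. On the three classes of nodes, $Q^2\one$ equals $(p-1)^2+2r-1$, $(p-1)^2+r$ and $rp$. Thus, for $k\ge1$,
\begin{align*}
W^{k+2}(Q)-(p-1)^2W^k(Q)&=r(2r-1)x_A^{(k)}+r(p-r)x_B^{(k)}+\big(rp-(p-1)^2\big)x_C^{(k)}\\
&\ge r(r-1)x_A^{(k)}+r^2e^{(k)}+rp\,x_C^{(k)} .
\end{align*}
On the other hand, $W^k(Q)=px_B^{(k)}+re^{(k)}+x_C^{(k)}$, so \eqref{eq:CB} gives
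\[
\frac{r^2}{p-1}W^k(Q)\le rp\,x_C^{(k)}+r^2e^{(k)}+rx_C^{(k)} .
\]
Finally $x_C^{(k)}\le(r-1)x_A^{(k)}$, strictly for $k=1$. This settles the case.

\smallskip
\emph{The remaining case.} Now assume $r\le1$ or $\gamma>0$. Let $\K$ be the convex cone of series $f$ with $f^{(0)}=0$, $f^{(2l)}\ge0$ and $f^{(2l+1)}\ge a^lf^{(1)}$ for all $l\ge1$. It contains:
\begin{enumerate}
\item[(K1)] every $f\succeq0$ that is divisible by $z^2$;
\item[(K2)] every $f$ with $f^{(0)}=0$ such that $(1-az^2)f$ has nonnegative coefficients from degree 2 on, for example $f=-z$;
\item[(K3)] $x_Bf$ and $x_Af$, whenever $f\succeq0$ and $f^{(0)}=0$, by \eqref{eq:xB}, (K2) and (K1).
\end{enumerate}
By \eqref{eq:res}, we must show that $x'(Q-G)y$ lies in $\K$ and has a positive coefficient of $z^2$.

Match the links $(i',j')$ of $Q\setminus G$ arbitrarily with the links $(i,j)$ of $G\setminus Q$. Since $Q$ is a colex segment and $G$ is ordered, each pair has $i<i'<j'<j$ and $j'\le p+1\le j$. The series $x'(Q-G)y$ is the sum over all pairs of
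\[
x_{i'}y_{j'}+x_{j'}y_{i'}-x_iy_j-x_jy_i .
\]
If $(i,j)\in G$ with $i>r$ and $j\ge p+2$, then $(i,p+1)\in G\setminus Q$. For each such $(i,j)$, subtract $zx_By_j$ from the term of $(i,j)$ and add it to the term of $(i,p+1)$. The sum is unchanged. We show that each resulting term $\tau$ lies in $\K$ and has $\tau^{(2)}>0$.

\smallskip
\noindent\textbf{Case 1:} $j=p+1$. Then $r<i<i'<j'\le p$, and $\tau=x_Bf$ with
\[
f=(y_{j'}-y_{p+1})+\sigma zy_i+z\sum_{l\in N_i,\ l\ge p+2}y_l-(y_i-y_{i'}).
\]
Let $L=N_i\setminus(N_{i'}\cup\{i'\})$. Its elements up to $p+1$ lie in $\{i+1,\dots,p+1\}\setminus\{i'\}$. So there are at most $\sigma$ of them, and $p+1$ is one of them. By \eqref{eq:mono}, $f\succeq z(y_i-y_{p+1})\succeq0$. Now (K3) gives $\tau\in\K$, and $\tau^{(2)}\ge d_i-d_{p+1}>0$.

\smallskip
\noindent\textbf{Case 2:} $j\ge p+2$ and $j'\le p$. Then $\nu\ge p+1$, so $\gamma\le p-3$. We have
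\[
\tau=x_{i'}(y_{j'}-y_j)+x_{j'}(y_{i'}-y_j)+wy_j-y_i,
\]
where $w$ is one of $x_A$, $x_B$, $x_B-e$ and $(1-z)x_B$. The first two terms lie in $\K$ by (K3). The series $-z$, $zx_By_j$, $ey_j-z$ and $(zx_B-e)y_j$ also lie in $\K$. So for each of the four values of $w$, we have $\tau-R\in\K$, where
\[
R=(1-z)x_By_j-y_i+z .
\]
Since $1\in N_j$, we have $(1-z)y_j\succeq(1-z)(1+zy_1)\succeq0$. By \eqref{eq:xB} and \eqref{eq:y},
\[
(1-az^2)R\succeq\big(1+(p-2)z-(p-1)z^2\big)(1+zy_1)-1-d_iz-\gamma z^2y_i+z-az^3 .
\]
On the right, the coefficient of $z^2$ is $\nu-1-\gamma>0$. As $y_1^{(2)}=a+\gamma$, the coefficient of $z^3$ is
\[
(p-2)\nu-(p-1)-\gamma(d_i-1)\ge(p-2)\nu-(p-1)-(p-3)(\nu-1)=\nu-2>0 .
\]
For $k\ge4$, the coefficient of $z^k$ is at least $y_1^{(k-1)}-(p-1)y_1^{(k-3)}$. This is nonnegative because $y_1^{(k-1)}\ge\nu y_1^{(k-3)}$. So $R\in\K$ by (K2), and $R^{(2)}>0$.

\smallskip
\noindent\textbf{Case 3:} $j\ge p+2$ and $j'=p+1$. Then $i<i'\le r$, so $r\ge2$ and $\gamma>0$. Hence $\nu\le p+2r-2$, $\nu\le2p-3$ and $\gamma<2r$. Here
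\[
\tau=x_A(y_{p+1}-y_j)+rzx_Ay_{i'}-(y_i-y_{i'}).
\]
Let $L=N_i\setminus(N_{i'}\cup\{i'\})$ and $R=rzx_By_{i'}-z\,y(L)$. Then $\tau-R\in\K$ by (K1), (K3) and \eqref{eq:mono}. Moreover,
\begin{equation}\label{eq:case3}
(1-az^2)R\succeq rz\big(1+(p-1)z\big)y_{i'}-\sum_{l\in L}\big(z+d_lz^2+\gamma z^3y_l\big).
\end{equation}

Let $c=\min\{d_{i'},r-1\}$. Every $l\in L$ has $l>d_{i'}$ and $d_l\le i'-1\le r-1$. So at most $r-c$ nodes of $L$ have $l\le r$, each of degree less than $p-1$. At most $p+r-1$ nodes of $L$ have $l>r$, each of degree at most $c$. Thus
\[
\sum_{l\in L}d_l<(r-c)(p-1)+c(p+r-1)\le r(p-1+d_{i'}),
\]
and the coefficient of $z^2$ on the right of \eqref{eq:case3} is positive.

Next, $d_{p-1}\ge2$, since otherwise $t\le\binom{p-2}2+(\nu-p+3)\le\binom{p-2}2+p\le\binom p2$. So $d_{i'}\ge2$, and at most $p-1$ nodes have degree one, all of them larger than $i'$. Each $l\in L$ has $\min\{d_l,d_{i'}\}$ neighbors in common with $i'$. For $k\ge3$, it follows that
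\[
y_{i'}^{(k-1)}\ge\sum_{l\in L}\min\{d_l,2\}\,y_l^{(k-3)},\qquad (p-1)y_{i'}^{(k-2)}\ge\sum_{l\in L,\ d_l=1}y_l^{(k-3)} .
\]
The two right sides add up to $2\sum_{l\in L}y_l^{(k-3)}$. As $\gamma<2r$, the coefficient of $z^k$ on the right of \eqref{eq:case3} is nonnegative. So $R\in\K$ by (K2), and $R^{(2)}>0$. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:patient}.}
The function $w(t)=\sum_{l\ge0}\rho_{2l+2}\,a(t)^l$ is finite, positive and nondecreasing on $\{1,\dots,\bar T\}$. For an ordered path, put $\Delta_k(t)=W^k(\QC(t))-W^k(G(t))$. Lemma \ref{lem:walks} gives
\[
\sum_tD(t)\big[u(\QC(t))-u(G(t))\big]\ge\sum_tD(t)w(t)\Delta_2(t)+\rho_3\sum_tD(t)\Delta_3(t).
\]
The first sum on the right is nonnegative by Lemma \ref{lem:two}, applied to the discount function $Dw$. The second is positive unless the path is $\s_0$. Lemma \ref{lem:order} completes the proof. \hfill$\Box$

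\bigskip
\noindent\textbf{Proof of Proposition \ref{pro:limits}.}
We again work on $m$ nodes for later use. Given $m\ge\ell_1\ge\dots\ge\ell_h\ge h$, the \emph{two-phase path} adds the rows $(i,i+1),\dots,(i,\ell_i)$ for $i=1,\dots,h$, and then all other links in colex order. Two-phase paths are ordered, and every ordered network lies on one.

Suppose that $\ell_i<\ell_{i-1}$, where $\ell_0=m$, and put $q=\ell_i-i$. Raising $\ell_i$ by one moves the link $(i,\ell_i+1)$ forward across exactly the $M_q$ links within $\{i+1,\dots,\ell_i\}$. These are built consecutively, along a two-phase path $H_1,\dots,H_{M_q}$ on $q$ nodes. We call this a \emph{$q$-move}. As in \eqref{eq:exch}, it changes $W^2$ in the $k$th affected period by $\Pi(H_k)-\Pi(H_{k-1})$. Every two-phase path is obtained from $\s_0$ by such moves, starting each new row empty.

(i) Since $\Pi$ vanishes on empty and on complete graphs, a $q$-move preserves $\sum_tW^2(G(t))$. So all two-phase paths have the same value as $\s_0$, which is optimal by Lemma \ref{lem:two}.

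(ii) Let $t_1=\binom{n-1}2$. Stanley (1987) proved that a graph with $t$ links has spectral radius at most $(\sqrt{1+8t}-1)/2$, with equality only for a clique plus isolated nodes. So some $\mu<n-2$ exceeds the spectral radius of every network with at most $t_1$ links that is not isomorphic to $\QC(t_1)$. Take $u=W^2+\rho W^3+\mu^{-k}W^k$, with $\rho>0$ small and $k$ odd. As $k\to\infty$, the last term tends to infinity on $\QC(t_1)$ and to zero on those other networks.

For $h\ge1$, the path $\s_h$ has no isolated node in period $t_1$. By Lemma \ref{lem:walks}, it never beats $\s_0$ in $W^k$. So it is worse than $\s_0$ for large $k$.

Now consider the two-phase path that builds the clique on $n-1$ nodes in lex order. It agrees with $\s_0$ from period $t_1$ on. By summation by parts, a $q$-move does not lower $\sum_t\delta^tW^2(G(t))$, and it raises this sum if $q\ge3$. Such a move occurs because $n-1\ge5$. So this path beats $\s_0$ for small $\rho$ and large $k$. \hfill$\Box$

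\bigskip
\noindent\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:impatient}.}
The case $\delta\ge1$ of Theorem \ref{thm:main} follows from Theorem \ref{thm:patient}. In all other cases, the hypotheses make $\phi$ as small as we wish when $C$ is large.

We use induction over \emph{subproblems}. A subproblem consists of a network $G_0$, a set $Z$ of $m$ pairwise unlinked nodes that have the same neighbors in $G_0$, and a horizon $T'\le M_m$. We label $Z$ as $1,\dots,m$ and restart the clock. The planner chooses an ordered path $X(1),\dots,X(T')$ on $Z$, with utility $U(X)=u(G_0+X)$.

\begin{lem}\label{lem:swap}
Each subproblem has numbers $\omega>0$ and $0<\varepsilon\le\Lambda\phi$ with the following properties. Let $X\neq X'$ be ordered networks on $Z$ with $t$ links, and put $\Delta_l=W^l(X')-W^l(X)$.
\begin{enumerate}
\item[(i)] If $X'$ is obtained from $X$ by replacing one link, then $\Delta_2=O(m)$, $\Delta_3=O(t)$, and
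\[
\frac{U(X')-U(X)}\omega=\Delta_2+\varepsilon\Delta_3+O(\varepsilon\phi mt)=\Delta_2+O(\varepsilon t).
\]
\item[(ii)] If $X'=\QC(t)$, then $U(X')-U(X)\ge\omega(\varepsilon+\chi\Delta_2)$ for some $\chi$ with $1\le\chi=O(1)$.
\end{enumerate}
For $u=b(1,\phi,\cdot)$, we have $\varepsilon=\phi$.
\end{lem}

\begin{proof}
Let $\Phi$ be the generating function of the walks in $G_0$ from a given node of $Z$. Let $\Gamma$ be that of the walks of positive length in $G_0$ between two given nodes of $Z$, equal or not. Neither depends on the nodes chosen. Put $Y=\sum_{l\ge1}W^l(X)z^l$, and define $Y'$ likewise. Splitting a walk at its maximal runs of steps in $X$ shows that the walks of $G_0+X$ that use $X$ have generating function $\Phi^2Y/(1-\Gamma Y)$. This is a variant of the classical formula for walks in a join (Cvetkovi\'c, Doob and Sachs 1980). Hence
\begin{equation}\label{eq:module}
\sum_k\big(W^k(G_0+X')-W^k(G_0+X)\big)z^k=(Y'-Y)\Phi^2\Psi,\qquad\Psi=\frac1{(1-\Gamma Y)(1-\Gamma Y')} .
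\end{equation}
The series $\Gamma/(1-\Gamma Y)$ counts certain walks of length $l\ge2$ between two given nodes of $G_0+X$. There are at most $(n-1)^{l-1}$ of each length, so its value at $z=\phi$ is $O(\phi)$. Also $Y(\phi)=O(\phi t)$ and $\phi^2t\le1$. Thus $\Psi-1\succeq0$ is divisible by $z$, and $\Psi(\phi)-1=O(\phi^2t)$.

Write $\langle f\rangle=\sum_k\rho_kf^{(k)}$. By Assumption \ref{ass:decay}, $\langle ff'\rangle\le\Lambda f'(\phi)\langle f\rangle$ for any two series $f,f'\succeq0$ such that $z^2$ divides $f$. Define
\[
\omega=\langle z^2\Phi^2\rangle,\qquad\varepsilon=\langle z^3\Phi^2\rangle/\omega,\qquad\omega_l=\langle z^l\Phi^2\Psi\rangle .
\]
Then $\varepsilon\le\Lambda\phi$, and $\varepsilon=\phi$ if $\rho_k=\phi^k$. By \eqref{eq:module}, $U(X')-U(X)=\sum_{l\ge2}\omega_l\Delta_l$. Applying the product bound with $f=z^3\Phi^2$ gives
\[
1\le\frac{\omega_2}\omega=1+O(\varepsilon\phi t),\qquad 1\le\frac{\omega_3}{\varepsilon\omega}=1+O(\phi^2t),\qquad 0\le\omega_l=O(\varepsilon\omega\phi^{l-3})\quad(l\ge3).
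\]
Part (ii) now follows from Lemma \ref{lem:walks} with $\chi=\sum_{l\ge0}\omega_{2l+2}\,a(t)^l/\omega$, since $\phi^2a(t)\le\theta^2$.

For (i), note that $X\cap X'$ is ordered. So the link $(i,j)$ of $X\setminus X'$ has $d_id_j=(j-1)i\le2t$ in $X$. If $y$ is the walk vector of $X$, at most $2\sum_{b+b'=l-1}y_i^{(b)}y_j^{(b')}$ walks of length $l$ use this link. We have $y_v^{(b)}\le(m-1)^b$, and $y_v^{(b)}\le2t(m-1)^{b-2}$ for $b\ge2$. For $l\ge3$, the number of such walks is therefore at most $4lt(m-1)^{l-3}$. The same holds for the link of $X'\setminus X$, so $|\Delta_l|\le4lt(m-1)^{l-3}$. Clearly $\Delta_2=O(m)$. Summing over $l$, and using $\phi(m-1)\le\theta$ and $\phi t=O(m)$, gives (i).
\end{proof}

From now on we measure gains in units of $\omega$. A path \emph{starts with a hub} if its first $\min\{T',m-1\}$ links all meet node 1. For geometric discounting, set $\delta_1=\delta_2=\delta$. Put $\kappa=1-\delta_2$.

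\smallskip
\emph{The gain from the forward exchange.} Let $S_q$ be the gain from step $q$. Let $K$ be the number of $k\le K_q$ with $q+k\le T'$, and put $E_q=\sum_{k=1}^K(2k-1)D(q+k)$. We show that, for a constant $C_1$,
\begin{equation}\label{eq:S}
S_2\ge-C_1\varepsilon E_2,\qquad S_q\ge\Big(\frac{\kappa q}{72}-C_1\varepsilon\Big)E_q\quad(q\ge3).
\end{equation}
De Caen (1998) proved that $W^2(H)\le k\big(2k/(q-1)+q-2\big)$ for every graph $H$ with $q\ge2$ nodes and $k$ links. Equivalently,
\begin{equation}\label{eq:caen}
\Pi(H)\ge qk(1-k/M_q).
\end{equation}
By \eqref{eq:exch} and Lemma \ref{lem:swap}(i), the undiscounted gain over the first $k$ affected periods is at least $qk(1-k/M_q)-O(\varepsilon k(q+k))$. Recall that $\varepsilon$ is small, and note that $k>M_q/2$ implies $q\le2k$. So this gain is at least $qk/4-C_1\varepsilon k^2$ if $k\le M_q/2$, and at least $-C_1\varepsilon k^2$ otherwise.

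Let $\pi_k=D(q+k)-D(q+k+1)$ for $k<K$, and $\pi_K=D(q+K)$. Then $\pi_k\ge\kappa D(q+k)$ and $\sum_k\pi_kk^2=E_q$. Summation by parts gives
\[
S_q\ge\frac{\kappa q}4\sum_{k\le\min\{K,M_q/2\}}kD(q+k)-C_1\varepsilon E_q .
\]
For $q\ge3$, we have $\lfloor M_q/2\rfloor\ge K/3$. As $D$ is decreasing, the last sum is then at least $\frac19\sum_{k\le K}kD(q+k)\ge E_q/18$. This proves \eqref{eq:S}.

\smallskip
Fix a constant $A>48C_1$. In the four claims below, $m\ge5$, $T'\ge4$, and $\s$ is an optimal path of the subproblem. If $\s$ does not start with a hub, then some $E_q$ is positive.

\medskip
\noindent\textbf{Claim 1.} \emph{If $\delta_1\kappa\ge A\varepsilon$, then $\s$ starts with a hub.}

\begin{proof}
Suppose not. By \eqref{eq:S}, $S_q\ge\kappa E_q/48$ for $q\ge3$. If $E_2=0$, the forward exchange is therefore a strict improvement. Otherwise $E_2=D(3)$ and $E_3\ge D(4)\ge\delta_1D(3)$. Then $S_2+S_3\ge(\delta_1\kappa/48-C_1\varepsilon)D(3)>0$, and the exchange is again a strict improvement.
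\end{proof}

Theorem \ref{thm:impatient} follows. Its hypothesis gives $\delta_1\kappa\ge A\varepsilon$ in every subproblem. After a hub is completed, the rest of an optimal path is optimal in the subproblem on the other nodes. So hubs are built until $m\le4$ or $T'\le3$. The remaining ordered paths can differ only in period 3, where they form a triangle or a star. These have the same $W^2$, so the triangle is strictly better by Lemma \ref{lem:swap}(ii).

In the other claims, $D(t)=\delta^t$ and $\delta\kappa<A\varepsilon$.

\medskip
\noindent\textbf{Claim 2.} \emph{If $\delta\le1/2$, then $\s$ starts with a hub or equals $\s_0$.}

\begin{proof}
Here $\kappa\ge1/2$ and $\delta<2A\varepsilon$. If $E_2=0$, the argument for Claim 1 shows that $\s$ starts with a hub. So let $X(3)$ be a triangle, and suppose that $\s$ first leaves $\s_0$ in period $t_0+1$. Write $t_0=\binom p2+r$ with $0\le r<p$. Then $p\ge3$ and $r\ge1$, and $\s$ adds $(1,p+2)$ instead of $(r+1,p+1)$.

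Put $\Delta(j)=W^2(\QC(t_0+j))-W^2(X(t_0+j))$. The ordered network $X(t_0+j)$ has $r+j$ links outside the clique on $\{1,\dots,p\}$. So the endpoints of its newest link sum to at most $p+1+r+j$. The path $\s_0$ attains this bound for $j\le p-r$. Therefore
\[
\Delta(1)=2(r-1),\qquad\Delta(j)\ge0\ \ (j\le p-r),\qquad\Delta(j)\ge-2j(r+j)\ \ (j\ge1).
\]
Apply Lemma \ref{lem:swap}(ii), and divide the gain of $\s_0$ over $\s$ by $\delta^{t_0+1}$. If $r\ge2$, the result is at least $2(r-1)-O(\delta r)>0$. If $r=1$, it is at least $\varepsilon-O(\delta^2)=\varepsilon-O(\varepsilon^2)>0$. This contradicts optimality.
\end{proof}

In case (i) of Theorem \ref{thm:main}, $\delta>1/2$ implies $\delta\kappa\ge C\phi/2\ge A\varepsilon$, so one of Claims 1 and 2 always applies. In cases (ii) and (iii), it remains to consider
\[
T'=M_m,\qquad\kappa<2A\varepsilon,\qquad\phi\min\{n,\phi/\kappa\}\le1/C .
\]
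Fix a large constant $A_1\ge6A$ and put $q_0=A_1\varepsilon/\kappa\ge3$. The constant $C$ is chosen after $A_1$.

\medskip
\noindent\textbf{Claim 3.} \emph{If $m\ge3q_0$, then $\s$ starts with a hub.}

\begin{proof}
Suppose not. By \eqref{eq:S}, $S_q\ge(A_1/72-C_1)\varepsilon E_q\ge0$ for $q\ge q_0$, and $S_{m-2}>0$. Let $K=\max_{q<q_0}K_q\le q_0^2$. The steps $q<q_0$ lose at most $C_1\varepsilon q_0K^2$ in total.

The number $\kappa q_0^2=A_1\varepsilon q_0=O(\phi\min\{n,\phi/\kappa\})$ is small, so $\delta^{2q_0+K}\ge1/2$. Each integer $q\in[q_0,2q_0]$ satisfies $q\le m-2$ and $K_q\ge K$, and hence $E_q\ge K^2/2$. There are at least $q_0/2$ such integers. For large $A_1$, their gains cover the loss, and the forward exchange is a strict improvement.
\end{proof}

\emph{The gain from a $q$-move.} Suppose that $\kappa m=O(\varepsilon)$ and that $\eta=\phi m$ is small. This is the case if $m<3q_0$. Then $\delta^t=1-O(\eta)$ for all $t\le M_m$. We show that a $q$-move, as defined in the proof of Proposition \ref{pro:limits}, gains
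\begin{equation}\label{eq:move}
\kappa L_q-\varepsilon P_q+O(\eta\varepsilon m^4),
\end{equation}
where
\[
L_q=\frac{(q+1)q(q-1)(q-2)(3q+1)}{60},\qquad P_q=\frac{q^2(q^2-1)}2 .
\]
Apply Lemma \ref{lem:swap}(i) in each affected period. The error terms add up to $O(\eta\varepsilon m^4)$.

By summation by parts, the terms $\Delta_2$ contribute $(1-O(\eta))\,\kappa\sum_k\Pi(H_k)$. By the proof of Proposition \ref{pro:limits}(i), the sum $\sum_k\Pi(H_k)$ is the same for all two-phase paths on $q$ nodes, so we compute it for the lex order. The first row contributes $\sum_{k<q}k(2q-3-k)=\frac23q(q-1)(q-2)$. Each later graph consists of a node linked to all nodes of a graph $H$ with $q-1$ nodes and $k\ge1$ links, and it contributes $\Pi(H)+2(M_{q-1}-k)$. So the sum for $q$ exceeds the sum for $q-1$ by $q(q-1)(q-2)(3q-1)/12$, and it equals $L_q$. Note that $\kappa L_q=O(\varepsilon m^4)$.

Now consider the terms $\Delta_3$. Linking a new node to all nodes of a graph $H$ with $q$ nodes and $k$ links gives $W^3=2q(2k+q)+2k+2W^2(H)+W^3(H)$. So, for a move in row 1, the $k$th affected period has
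\[
\Delta_3=4(k-1)-\big[2W^2+W^3\big](H_k)+\big[2W^2+W^3\big](H_{k-1}).
\]
These values add up to $2M_q(M_q-1)-2q(q-1)^2-q(q-1)^3=-P_q$. For a move in row $i$, the nodes $i,\dots,\ell_i+1$ all have the same other neighbors in $Z$, namely $1,\dots,i-1$. By \eqref{eq:module}, this adds $2(i-1)\Delta_2$ to $\Delta_3$, and these corrections sum to zero. Since $\Delta_3=O(m^2)$, discounting changes the total by $O(\eta m^4)$. This proves \eqref{eq:move}.

\medskip
\noindent\textbf{Claim 4.} \emph{Let $m<3q_0$, and suppose that in subproblems with $m-1$ nodes and horizon $M_{m-1}$ all optimal paths are hub--clique paths. Then $\s$ starts with a hub or equals $\s_0$.}

\begin{proof}
Put $r=m-2$, and suppose that $\s$ does not start with a hub, so that $K_r\ge1$. We first show that $K_r=M_r$. By Lemma \ref{lem:swap}(i), replacing one link in one period has discounted gain $\Delta_2+O(\eta m)$. So the forward exchange gains
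\[
\sum_{q=2}^r\big[\Pi(H_{q,K_q})-O(\eta mK_q)\big].
\]
Suppose that $K_r\le M_r/2$. For $q\ge r-\lfloor r/10\rfloor$ we have $M_q\ge\frac45M_r$, so \eqref{eq:caen} gives $\Pi(H_{q,K_q})\ge\frac38qK_q$. Since $K_q$ is nondecreasing, these indices carry at least a tenth of $\sum_qK_q$. For small $\eta$ the gain is positive, a contradiction.

If $M_r/2<K_r<M_r$, apply the forward exchange to the mirror path, whose value of $K_r$ is $M_r-K_r$. In the original path this is again a sequence of single-link replacements between ordered networks, with the same values of $\Delta_2$. So the same estimate gives a contradiction.

Thus $K_r=M_r$, which means that all links of node $m$ come last. The earlier part of $\s$ is optimal on the first $m-1$ nodes, so it is a hub--clique path there. If $\s\ne\s_0$, then $\s$ is the two-phase path with $\ell_1=\dots=\ell_h=m-1$ for some $h\ge1$.

Raising $\ell_1$ to $m$ is an $r$-move, and it cannot gain. By \eqref{eq:move}, $\kappa L_r\le(1+O(\eta))\varepsilon P_r$. The ratio $L_q/(qP_q)=(3-5/q-2/q^2)/30$ is increasing, so
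\[
\kappa L_q\le(1+O(\eta))\frac qr\,\varepsilon P_q\qquad(2\le q<r).
\]
Let $\s'$ be the two-phase path with $h-1$ rows, all ending at $m-2$. Lengthen each of its rows by one, and then build row $h$ up to $m-1$. This produces $\s$, by exactly one $q$-move for each $q=0,\dots,r-1$. By \eqref{eq:move}, the gain of $\s$ over $\s'$ is at most
\[
-\varepsilon\sum_{q=2}^{r-1}\Big(1-\frac qr\Big)P_q+O(\eta\varepsilon m^5).
\]
Since $r\ge3$, the sum is at least a positive absolute constant times $m^5$. So $\s'$ is strictly better than $\s$, a contradiction.
\end{proof}

Theorem \ref{thm:main} now follows by induction on $m$. If $m\le4$ or $T'\le3$, every ordered path is a hub--clique path. Otherwise, by Claims 1--4, an optimal path equals $\s_0$ or starts with a hub. In the latter case, its continuation, if any, is optimal on the other $m-1$ nodes, with horizon $M_{m-1}$ when $T'=M_m$. The continuation is then a hub--clique path, and so is the whole path. \hfill$\Box$

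\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:hubs}.}
By Theorem \ref{thm:main}(ii), an optimal path is eventually some $\s_h$. Put $m=n-h\ge3$, and recall that $\varepsilon=\phi$ in every subproblem. On the last $m$ nodes the path is $\s_0$, so Claim 3 gives $m=O(\phi/\kappa)$. Hence $\phi m\to0$, and \eqref{eq:move} applies on the last $m$ nodes and, if $h\ge1$, on the last $m+1$ nodes.

One more hub cannot gain, and if $h\ge1$, neither can one fewer. Therefore
\[
\sum_{q=2}^{m-2}(\kappa L_q-\phi P_q)\le o(\phi m^5),\qquad\text{and, if }h\ge1,\qquad\sum_{q=2}^{m-1}(\kappa L_q-\phi P_q)\ge-o(\phi m^5).
\]
We have $\sum_{q\le m}L_q\sim m^6/120$ and $\sum_{q\le m}P_q\sim m^5/10$. The first inequality gives $m\le(12+o(1))\phi/\kappa$. If $h\ge1$, the second forces $m\to\infty$, because $\kappa/\phi\to0$, and then gives $m\ge(12-o(1))\phi/\kappa$. If $h=0$, then $m=n$. \hfill$\Box$

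\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Ahlswede, R. and G. O. H. Katona (1978). Graphs with maximal number of adjacent pairs of edges. \emph{Acta Math. Acad. Sci. Hungar.} 32, 97--120.
\item Ballester, C., A. Calv\'o-Armengol, and Y. Zenou (2006). Who's who in networks. Wanted: The key player. \emph{Econometrica} 74, 1403--1417.
\item Belhaj, M., S. Bervoets, and F. Dero\"ian (2016). Efficient networks in games with local complementarities. \emph{Theoretical Economics} 11, 357--380.
\item Bollob\'as, B., P. Erd\H{o}s, and A. Sarkar (1999). Extremal graphs for weights. \emph{Discrete Mathematics} 200, 5--19.
\item Cvetkovi\'c, D., M. Doob, and H. Sachs (1980). \emph{Spectra of Graphs}. Academic Press.
\item de Caen, D. (1998). An upper bound on the sum of squares of degrees in a graph. \emph{Discrete Mathematics} 185, 245--248.
\item Hong, Y. (1988). A bound on the spectral radius of graphs. \emph{Linear Algebra and its Applications} 108, 135--139.
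\item Kelmans, A. K. (1981). On graphs with randomly deleted edges. \emph{Acta Math. Acad. Sci. Hungar.} 37, 77--88.
\item K\"onig, M. D., C. J. Tessone, and Y. Zenou (2014). Nestedness in networks: A theoretical model and some applications. \emph{Theoretical Economics} 9, 695--752.
\item Li, X. (2023). Designing weighted and directed networks under complementarities. \emph{Games and Economic Behavior} 140, 556--574.
\item Rowlinson, P. (1988). On the maximal index of graphs with a prescribed number of edges. \emph{Linear Algebra and its Applications} 110, 43--53.
\item Stanley, R. P. (1987). A bound on the spectral radius of graphs with $e$ edges. \emph{Linear Algebra and its Applications} 87, 267--269.
\item Stevanovi\'c, D. (2026). The maximum spectral radius of connected graphs with prescribed order and size. arXiv:2610.34905.
\item Sun, Y., W. Zhao, and J. Zhou (2024). Sequential network design. arXiv:2409.14136, version of November 2025.
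\item Yang, Y. and J. Zeng (2026). Paths of odd order in graphs with given edge density. arXiv:2607.05422.
\end{list}

\end{document}
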